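\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
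\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[Groups of convex bodies and duality]{Groups of convex bodies and the dual of the space of valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B45; Secondary 52A39, 46A16}
\keywords{Convex bodies, valuations, duality, local convexity}

\begin{document}

\begin{abstract}
Hepworth's group of convex bodies is the target of the universal continuous translation-invariant valuation on $\bbR^d$. He showed that it is graded, with real topological vector spaces in positive degrees, and anticipated that these are dual to the spaces of real valuations. We prove that each of them embeds in the corresponding dual. The embedding is an isomorphism in degrees $1$, $d-1$ and $d$. In all the remaining positive degrees it is not onto, and its domain is not locally convex. The anticipated duality therefore holds exactly when $d\leqslant 3$. It holds in all dimensions once we impose invariance under a compact group that is transitive on the sphere, and this extends theorems of Hadwiger and Alesker to valuations with values in any Hausdorff topological abelian group.
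\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Valuations}
Throughout, $V=\bbR^d$ with $d\geqslant2$, its unit ball is $\bbB$, and $\K(V)$ is the space of nonempty compact convex subsets of $V$ with the Hausdorff metric. A map $\varphi$ from $\K(V)$ to an abelian group is a \emph{valuation} if
\[
\varphi(K\cup K')+\varphi(K\cap K')=\varphi(K)+\varphi(K')
\]
whenever $K\cup K'$ is convex. The continuous translation-invariant real valuations form a Banach space $\Val$ with norm $\sup_{K\subseteq\bbB}|\varphi(K)|$. Alesker~\cite{AleskerIrr} proved that the valuations $\vol(-+K)$ span a dense subspace. Any linear relation among convex bodies that is satisfied by these valuations is thus satisfied by all of $\Val$. By the Hahn--Banach theorem this extends to values in locally convex spaces. A general topological abelian group may have no nontrivial continuous characters, so that no reduction to scalars is available. Nevertheless the conclusion survives:

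\begin{theorema}
Let $K_1,\ldots,K_r\in\K(V)$ and $n_1,\ldots,n_r\in\bbZ$ satisfy
\[
\sum_j n_j\vol(K_j+K)=0\qquad\text{for all }K\in\K(V).
\]
Then $\sum_jn_j\varphi(K_j)=0$ for every continuous translation-invariant valuation $\varphi$ with values in a Hausdorff topological abelian group.
\end{theorema}

\subsection*{Groups of convex bodies}
Let $G$ be a group of affine transformations of $V$ containing the translations. Hepworth~\cite{Hepworth} constructed a Hausdorff topological abelian group $\CB(V,G)$ and a continuous $G$-invariant valuation $\Phi\colon\K(V)\to\CB(V,G)$ that is universal: every continuous $G$-invariant valuation with values in such a group is the composite of $\Phi$ with a unique continuous homomorphism. His main result~\cite[Theorem~B]{Hepworth} is a splitting
\[
\CB(V,G)=\bbZ\oplus\CB_1(V,G)\oplus\cdots\oplus\CB_d(V,G),
\qquad \Phi=1\oplus\Phi_1\oplus\cdots\oplus\Phi_d,
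\]
where $\CB_i(V,G)$ is a real topological vector space and $\Phi_i$ is homogeneous of degree $i$. He did not identify the summands, but anticipated that $\bbR\otimes\CB(V,G)$ would be the dual of the space of invariant real valuations.

To make this precise, let $\Val_i^G\subseteq\Val$ consist of the $G$-invariant valuations that are homogeneous of degree $i$. Give its dual the topology of uniform convergence on compact sets. Evaluation defines a linear map
\[
\iota\colon\CB_i(V,G)\longrightarrow(\Val_i^G)^*,
\qquad \iota(\Phi_i(K))(\varphi)=\varphi(K).
\]
When $G$ consists of the translations alone we write $\CB_i$ and $\Val_i$. Our main theorem is the following.

\begin{theoremb}
Let $1\leqslant i\leqslant d$.
\begin{enumerate}
\item The map $\iota\colon\CB_i\to\Val_i^*$ is injective.
\item If $i\in\{1,d-1,d\}$, then $\iota\colon\CB_i(V,G)\to(\Val_i^G)^*$ is an isomorphism of topological vector spaces for every $G$.
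\item If $2\leqslant i\leqslant d-2$, then $\iota\colon\CB_i\to\Val_i^*$ is not surjective, and $\CB_i$ is not locally convex.
\end{enumerate}
\end{theoremb}

So $\CB_i$ is the span of the evaluation functionals in $\Val_i^*$, with a topology described in Lemma~\ref{topology}, and the anticipated duality is true for $d\leqslant3$ and false for $d\geqslant4$. Hepworth also showed that every continuous translation-invariant valuation with values in a Hausdorff topological abelian group is, up to a constant, the composite of such a valuation with values in a Hausdorff topological vector space and a continuous homomorphism~\cite[Theorem~A]{Hepworth}.

\begin{corollary*}
The vector space in this factorisation can always be chosen locally convex if and only if $d\leqslant3$.
\end{corollary*}

With enough symmetry, duality is restored in all degrees.

\begin{theoremc}
Let $G$ be generated by the translations and a closed subgroup of $O(d)$ that is transitive on the unit sphere. Then for $1\leqslant i\leqslant d$ the space $\CB_i(V,G)$ is finite-dimensional, and $\iota\colon\CB_i(V,G)\to(\Val_i^G)^*$ is an isomorphism.
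\end{theoremc}

This extends Alesker's finiteness theorem~\cite{AleskerMcM}, and transfers every classification of $\Val_i^G$ to arbitrary coefficients. For instance, Hadwiger~\cite{Hadwiger} showed that for the group of rigid motions $\Val_i^G$ is spanned by the intrinsic volume $V_i$. Hence the continuous motion-invariant valuations with values in a Hausdorff topological abelian group $A$ are precisely the maps $c+f_1\circ V_1+\cdots+f_d\circ V_d$, with $c\in A$ and continuous homomorphisms $f_i\colon\bbR\to A$.

\subsection*{Sums of bounded length}
A sequence can converge in $\CB_i$ only if its terms are signed sums of a bounded number of bounded bodies. We therefore cannot smooth a relation by averaging it. To prove injectivity we instead cover the sphere by small charts whose shapes are adapted to the bodies in the relation. We smooth in each chart, and then gather the corrections into a bounded number of terms.

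Part (3) amounts to saying that averages really can have unbounded length. We hide one perturbation of a quadratic function at each of $n$ scales, and average the $n$ resulting bodies. Any representation of the average must spend a large multiple of $1/n$ of a certain energy at each scale, and a representation of bounded length does not have enough.

\subsection*{Comparison with earlier work}
When the $K_j$ are polytopes, Theorem~A follows from Bernig and Faifman's embedding of McMullen's polytope algebra in the generalised valuations~\cite{BF}. Polytopal approximations need not preserve a relation, so this does not give the general case. Algebras generated by more general convex bodies appear in~\cite{FW,Botero}, in connection with toric geometry.

The local study of valuations goes back to Goodey and Weil~\cite{GW} and Alesker~\cite{AleskerMcM}, and was recently taken much further by Hofst\"atter and Knoerr~\cite{HK}. It works with scalar or locally convex values. Section~\ref{section-universal} provides a substitute for part of it, and shares with Knoerr~\cite{Knoerr} the idea, also due to van Handel, of expanding Hessians in a fixed frame. Knoerr shows in addition that mixed volumes do not span $\Val_i$ for $1\leqslant i\leqslant d-1$. Our part (3) concerns the dual space, where degrees $1$ and $d-1$ behave differently from the rest.

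Our adapted charts come from the log-Laplace transform, through estimates of the kind used by Bubeck and Eldan~\cite{BE}, and the smoothing is modelled on de Rham's regularisation of currents. The descent through scales in part (3) follows the strategy of Burago and Kleiner~\cite{BK} and C.~McMullen~\cite{CMcM} for the prescribed Jacobian equation; see Tak\'a\v{c}~\cite{Takac} for convex combinations of Jacobians. Lemma~\ref{quadratic} is motivated by the Hardy space estimate of~\cite{CLMS}.

\subsection*{Outline of the paper}
Section~\ref{section-background} describes the topology of $\CB_i(V,G)$. Section~\ref{section-potentials} introduces tensor fields that we call potentials, and section~\ref{section-universal} maps the $C^2$ potentials into $\CB_i$. Section~\ref{section-smoothing} proves injectivity. Section~\ref{section-length}, which is independent of the preceding two, constructs averages of unbounded length. Theorems~A, B and~C are deduced in section~\ref{section-structure}.

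\section{Topology and polarisation}\label{section-background}

From now on we fix $1\leqslant i\leqslant d$ and put $m=d-1$. Continuous homomorphisms between Hausdorff real topological vector spaces are linear, so the universal property identifies $\Val_i^G$ with the continuous dual of $\CB_i(V,G)$. By construction $\CB(V,G)$ is a quotient of the free abelian group on $\K(V)$. In particular the natural continuous map $\pr\colon\CB_i\to\CB_i(V,G)$ is onto.

\begin{definition}[Sums of bounded length]
Let $X_N\subseteq\CB_i(V,G)$ be the set of sums of at most $N$ terms $\pm\Phi_i(K)$ with $K\subseteq N\bbB$.
\end{definition}

These sets exhaust $\CB_i(V,G)$, and they are compact by the Blaschke selection theorem.

\begin{lemma}\label{topology}
A subset of $\CB_i(V,G)$ is closed if and only if it meets each $X_N$ in a closed set. Every convergent sequence lies in some $X_N$.
\end{lemma}

\begin{proof}
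The stated condition defines a topology at least as fine as the given one. Colimits of increasing sequences of compact Hausdorff spaces commute with finite products, and $X_N-X_N\subseteq X_{2N}$, so it is a Hausdorff group topology. It makes $\Phi_i$ continuous on bounded sets, and hence continuous. By the universal property the two topologies agree. In such a colimit every compact subset lies in a finite stage.
\end{proof}

Let $h_K$ be the support function of $K$, and let $\cD$ be the vector space of differences of support functions. It is closed under pointwise maxima and minima. We identify functions on the sphere with their $1$-homogeneous extensions, and then $\cD$ contains all $C^2$ functions. We say that $u_n\to u$ \emph{boundedly} if $u_n\to u$ uniformly on the sphere and $u_n=h_{K_n}-h_{K_n'}$ with all the bodies in one ball. Convergence in $C^2$ implies bounded convergence.

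By McMullen's theorem, a continuous translation-invariant valuation of degree $i$ with values in a Hausdorff topological vector space is the diagonal of a continuous symmetric function of $i$ bodies that is translation-invariant and Minkowski linear in each~\cite[Section~6.3]{Schneider}. Thus there is a symmetric multilinear map
\[
M\colon\cD^i\to\CB_i,\qquad M(h_K,\ldots,h_K)=\Phi_i(K),
\]
which vanishes if any argument is linear. By Blaschke selection, $M$ is continuous under bounded convergence of its arguments.

\section{Potentials}\label{section-potentials}

In this section we attach to each convex body a tensor field on the sphere, and study the ambiguity in this field that comes from translations.

For a Euclidean space $W$, taking wedge products in each factor makes $\bigoplus_k\Lambda^kW\otimes\Lambda^kW$ a commutative algebra. Symmetric matrices lie in degree~$1$. Until the end of section~\ref{section-smoothing}, they are multiplied in this algebra; thus the entries of $B^k$ are $k!$ times the $k\times k$ minors of $B$. Let $\Sigma^k(W)$ be the span of the $k$-fold products of symmetric matrices. It is spanned by the elements $\Theta_I=\prod_{a\in I}e_a\otimes e_a$, where $|I|=k$ and $(e_a)$ runs over the orthonormal bases.

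On tensor fields over $\bbR^m$ we use the operators
\[
D=\sum_{a,b}(e_a\otimes e_b)\,\partial_a\partial_b,
\qquad
\Gamma=\sum_a(e_a\lrcorner)\otimes(e_a\lrcorner),
\]
where $\lrcorner$ is the interior product. Neither depends on the orthonormal basis. Hessians are closed under the exterior derivative in either factor, and so
\begin{equation}\label{BT}
D(u_1\nabla^2u_2\cdots\nabla^2u_k)=\nabla^2u_1\nabla^2u_2\cdots\nabla^2u_k.
\end{equation}
The induction of Bedford and Taylor (see~\cite{Lagerberg} for the real case) uses this identity to extend products of Hessians to convex functions. The product is a tensor-valued measure that depends locally on the $u_j$, satisfies~\eqref{BT}, and is weakly continuous under locally uniform convergence. Its mass on a compact set is bounded in terms of the suprema of the $|u_j|$ on a neighbourhood. We extend it multilinearly to differences of convex functions.

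\begin{definition}[Potentials]
A \emph{potential} is a distributional section of the bundle over the unit sphere with fibre $\Sigma^{i-1}(\theta^\perp)$ at $\theta$, extended to $V\setminus0$ so as to be homogeneous of degree $2-i$. For smooth $u_1,\ldots,u_i\in\cD$ we have the potential
\[
P(u_1,\ldots,u_i)=u_1\nabla^2u_2\cdots\nabla^2u_i.
\]
Let $\cN_0$ be the span of those in which $u_1$ is linear, and let $\cN$ be its closure in the weak topology of distributions.
\end{definition}

A \emph{chart} is a map $\bbR^m\to V$, $x\mapsto T(x,1)$, with $T\in GL(V)$. Pulling back covariant tensors identifies potentials over the corresponding open half-space with $\Sigma^{i-1}(\bbR^m)$-valued distributions on $\bbR^m$. The formula for $P$ is unchanged in a chart, and linear functions become affine ones. Objects with compact support in a chart are extended by zero. Working in charts, we see that $P$ extends to $\cD^i$, continuously for bounded convergence.

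\begin{lemma}\label{real-valuations}
If $\mu$ is a continuous linear functional on potentials that annihilates $\cN$, then $K\mapsto\mu(P(h_K,\ldots,h_K))$ belongs to $\Val_i$.
\end{lemma}

\begin{proof}
Only the valuation property needs proof. If $K\cup K'$ is convex, write $h=h_{K\cap K'}$, $h_K=h+u$ and $h_{K'}=h+v$. Then $uv=0$ and $h_{K\cup K'}=h+u+v$, so it suffices to show that $P$ vanishes when both $u$ and $v$ are among its arguments. For any product of Hessians $\Theta$, the function $u$ vanishes on the support of the measure $\nabla^2v\,\Theta$. Hence $u\nabla^2v\,\Theta=0$, and likewise with $u$ and $v$ exchanged. Applying $D$ gives $\nabla^2u\nabla^2v\,\Theta=0$.
\end{proof}

\begin{lemma}\label{null}
The space $\cN$ has the following properties.
\begin{enumerate}
\item If $Z\in\cN$, then $DZ=0$ in every chart.
\item Modulo $\cN$, the map $P$ is symmetric in all its arguments.
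\item If $W$ has compact support in a chart, then $(\Delta-\Gamma D)W\in\cN$.
\item Every $C^2$ element of $\cN$ is a $C^2$ limit of elements of $\cN_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from~\eqref{BT}. For (2) and (3) we may assume by approximation that everything is smooth. If $\phi\in C_c^\infty(\bbR^m)$, then
\begin{equation}\label{symgrad}
e_k\otimes\nabla\phi+\nabla\phi\otimes e_k=\nabla^2(x_k\phi)-x_k\nabla^2\phi.
\end{equation}
So the product of~\eqref{symgrad} with $i-2$ Hessians lies in $\cN$, as does that of $\nabla^2\phi$. Now $u\nabla^2v-v\nabla^2u$ is the symmetrised derivative of $u\nabla v-v\nabla u$. By a partition of unity we may suppose that $u$ has compact support in a chart, and then this is a sum of terms~\eqref{symgrad}. This proves (2).

For (3) it is enough to take $W=f\Theta_I$. Writing derivatives of $f$ as subscripts, put $F=\sum_{a,b\notin I}f_{ab}\,e_a\otimes e_b$. Then $DW=F\Theta_I$ and $\Gamma DW=(\tr F)\Theta_I+\sum_{k\in I}F\Theta_{I\setminus k}$. Therefore
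\begin{align*}
(\Delta-\Gamma D)W&=\sum_{k\in I}(f_{kk}\,e_k\otimes e_k-F)\Theta_{I\setminus k}\\
&=\sum_{k\in I}(e_k\otimes\nabla f_k+\nabla f_k\otimes e_k-\nabla^2f)\Theta_{I\setminus k}\in\cN.
\end{align*}

If (4) failed for $Z$, some continuous functional on the $C^2$ potentials would annihilate $\cN_0$ but not $Z$. Average it over $SO(d)$ against a smooth density concentrated near the identity. The result still annihilates $\cN_0$ and not $Z$. But it is given by a smooth section, and so annihilates $\cN$, a contradiction.
\end{proof}

\section{The universal valuation on potentials}\label{section-universal}

Here we show that, for smooth arguments, $M$ depends only on $P$.

\begin{proposition}\label{L}
There is a continuous $O(d)$-equivariant linear map $\cL$ from the Banach space of $C^2$ potentials to $\CB_i$ such that
\[
\cL(P(u_1,\ldots,u_i))=M(u_1,\ldots,u_i)
\]
whenever $u_1$ is $C^2$ and $u_2,\ldots,u_i$ are smooth. It vanishes on the $C^2$ elements of $\cN$.
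\end{proposition}

We need a form of Alesker's observation that Goodey--Weil distributions are supported on the diagonal~\cite{AleskerMcM}.

\begin{lemma}\label{locality}
Let $i\geqslant2$ and $u,v\in\cD$. Then $M(u,v,-,\ldots,-)=0$ in each of the following cases:
\begin{enumerate}
\item $uv=0$;
\item $v=\lambda_+=\max(\lambda,0)$ for a linear function $\lambda$, and $u$ vanishes on $\ker\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $K\cup K'$ is convex if $\min(h_K,h_{K'})$ is convex. Indeed, otherwise we may suppose that $0$ lies in the convex hull but in neither body. Then $\{h_K<0\}$ and $\{h_{K'}<0\}$ are disjoint nonempty open sets with convex union, which is impossible.

In (1) we may pass to positive and negative parts and assume $u,v\geqslant0$. Choose a support function $h_0$ such that $h_0+su+tv$ is convex for $s,t\in[0,1]$, and let $h=h_0+h_K$. The minimum and maximum of $h+su$ and $h+tv$ are $h$ and $h+su+tv$. The coefficient of $st$ in the valuation identity for these four bodies gives $M(u,v,h,\ldots,h)=0$. Take the part of top degree in $K$, and polarise.

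In (2) we have $|u|\leqslant C|\lambda|$ because $u$ is Lipschitz. So $u'=\max(\min(u,C\lambda_+),-C\lambda_+)\in\cD$ equals $u$ where $\lambda>0$ and vanishes elsewhere. Apply (1) to the pairs $(u-u',\lambda_+)$ and $(u',\lambda_+-\lambda)$, and recall that $M$ vanishes on linear arguments.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{L}]
For $i=1$ take $\cL=M$. Otherwise, fix a chart and $f\in C^2_c(\bbR^m)$. By Lemma~\ref{locality}(1), $M(f,u_2,\ldots,u_i)$ depends only on the $u_k$ near $\supp f$, so it makes sense for all smooth $u_k$ on $\bbR^m$. We claim that
\begin{equation}\label{transfer}
M(f,u,\ldots)=\sum_{a,b}M(fu_{ab},\tfrac12x_ax_b,\ldots)
\end{equation}
for smooth $u$, where the remaining arguments are unchanged.

Suppose first that $u=\psi(\ell)$ for a linear $\ell\neq0$. Near $\supp f$, and up to an affine function, $u=\int_{-b}^b\psi''(s)(\ell-s)_+\,ds$ for large $b$. The Riemann sums converge boundedly in $\cD$. Lemma~\ref{locality}(2) gives
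\[
M(f,\psi''(s)(\ell-s)_+,\ldots)=M(f\psi''(\ell),(\ell-s)_+,\ldots).
\]
Summing and passing to the limit, we get $M(f,u,\ldots)=M(f\psi''(\ell),\frac12\ell^2,\ldots)$, which is~\eqref{transfer}. Powers of linear forms span the polynomials, and approximation by polynomials in $C^4$ proves the claim.

Next, if $i\geqslant3$ then $M(f,\ell^2,\ell^2,\ldots)=0$. To see this, approximate the two copies of $\ell^2$ by Riemann sums with no common node. For $s\neq s'$, the function $f$ is the sum of one that vanishes on $\{\ell=s\}$ and one that vanishes on $\{\ell=s'\}$. So every term is zero by Lemma~\ref{locality}(2).

For a symmetric matrix $B$ let $q_B(x)=\frac12\langle Bx,x\rangle$. We have shown that $B\mapsto M(f,q_B,\ldots,q_B)$, a homogeneous polynomial with values in a finite-dimensional space, is affine in all rank one directions. A real polynomial with this property is a linear combination of minors (compare~\cite{BCO}). Indeed, such polynomials form a $GL(m)$-invariant space, the highest weight vectors among polynomials in $B$ are the multiples of products of leading principal minors~\cite[Section~5.7]{GoodmanWallach}, and a product of two or more is not affine in $B_{11}$. After polarising, $M(f,q_{B_2},\ldots,q_{B_i})$ is therefore a linear function of $B_2\cdots B_i\in\Sigma^{i-1}(\bbR^m)$.

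So $fB_2\cdots B_i\mapsto M(f,q_{B_2},\ldots,q_{B_i})$ defines a linear map on the $C^2$ potentials with compact support in the chart, and it is continuous on those supported in a fixed compact set. By~\eqref{transfer} it sends $P(f,u_2,\ldots,u_i)$ to $M(f,u_2,\ldots,u_i)$. A finite partition of unity now gives $\cL$. It is equivariant because the potentials in the statement span all $C^2$ potentials. It annihilates $\cN_0$, so the last assertion follows from Lemma~\ref{null}(4).
\end{proof}

\section{Smoothing with bounded length}\label{section-smoothing}

The aim of this section is the first part of Theorem~B.

\begin{theorem}\label{injective}
The map $\iota\colon\CB_i\to\Val_i^*$ is injective.
\end{theorem}

Given charts $T_\alpha$, we denote pullback by a superscript $\alpha$, and write $U_\alpha(R)$ for the open cone over $\{T_\alpha(x,1)\mid |x|<R\}$.

\begin{lemma}[Adapted charts]\label{atlas}
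Let $h_1,\ldots,h_r$ be support functions. There is a constant $C$ such that, for every $t\geqslant1$, there is a finite family of charts $T_\alpha$ with these properties.
\begin{enumerate}
\item[(a)] The $U_\alpha(1)$ cover $V\setminus0$, and $|T_\alpha(x,1)|\geqslant t$ for all $x$.
\item[(b)] Each $U_\alpha(4)$ meets at most $C$ of the $U_\beta(4)$, and for these $\|T_\alpha^{-1}T_\beta\|\leqslant C$.
\item[(c)] There are linear $\ell_{j\alpha}$ with $|(h_j-\ell_{j\alpha})^\alpha(x)|\leqslant C$ for $|x|\leqslant4$.
\item[(d)] Some body in $C\bbB$ has a smooth support function $H$ with $\nabla^2H^\alpha(x)\geqslant I$ for all $\alpha$ and $|x|\leqslant4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_K=h_\bbB+\sum h_j$, and allow constants to depend on $K$. Put
\[
F(\theta)=\log\int_Ke^{\langle\theta,y\rangle}dy,\qquad |v|_\theta^2=\nabla^2F(\theta)(v,v).
\]
The first three derivatives of $F$ are the mean, covariance and third central moment of the probability density on $K$ proportional to $e^{\langle\theta,y\rangle}$. Let $p$ be this density in affine coordinates where it has mean $0$ and covariance $I$. Since $p$ is log-concave, it is bounded above by $C$, and below by $c>0$ on $\{|y|\leqslant c\}$, with constants depending only on $d$~\cite[Theorem~5.14]{LV}. Log-concavity and $\int p=1$ then give a uniform bound $p(y)\leqslant Ce^{-c|y|}$.

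It follows that $|\nabla^3F(\theta)(v,w,w)|\leqslant C|v|_\theta|w|_\theta^2$. Integrating along segments, we find $\rho_0>0$ such that $|\cdot|_{\theta'}$ and $|\cdot|_\theta$ agree within a factor of $2$ whenever $|\theta'-\theta|_\theta\leqslant\rho_0$. Moreover, for $|\theta|\geqslant1$,
\begin{equation}\label{logconcave}
|\theta|_\theta\leqslant C,\qquad |v|\leqslant C|\theta|\,|v|_\theta,\qquad
|h_K(\theta)-\langle\theta,\nabla F(\theta)\rangle|\leqslant C.
\end{equation}
The first holds because $\log p$ is bounded on $\{|y|\leqslant c\}$ and is affine there with slope $|\theta|_\theta$. For the others, let $y_0$ maximise $\langle\theta,-\rangle$ on $K$. On $y_0+(K-y_0)/|\theta|$ the density is at least $e^{-\operatorname{diam}K}$ times its maximum. So every $y$ in this set has $|\langle v,y-\nabla F(\theta)\rangle|\leqslant C|v|_\theta$. The set contains a ball of radius $1/|\theta|$, which gives the second inequality, and it contains $y_0$, which gives the third.

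Let $S_t$ be the sphere of radius $t$. Suppose that $\theta\in S_t$ and $|z|_\theta\leqslant4\rho$, so that $|z|\leqslant C\rho t$. If $\theta+z$ lies on one of $S_t$ and $\theta+\theta^\perp$, then radial projection to the other multiplies it by $1+O(\rho^2)$, and so moves it by $O(\rho^2)$ in the norm $|\cdot|_\theta$. Fix $\rho<\rho_0/5$ so small that this displacement is less than $\rho/2$.

Take a maximal family of points $\theta_\alpha\in S_t$ with $|\theta_\alpha-\theta_\beta|_{\theta_\alpha}\geqslant\rho/4$ for all $\alpha\neq\beta$. Choose linear isometries $E_\alpha\colon\bbR^m\to(\theta_\alpha^\perp,|\cdot|_{\theta_\alpha})$ and set $T_\alpha(x,s)=\rho E_\alpha x+s\theta_\alpha$. Since $|T_\alpha(x,s)|\geqslant|s|t$, the first two inequalities of~\eqref{logconcave} give
\begin{equation}\label{frame}
C^{-1}|(x,s)|\leqslant|T_\alpha(x,s)|_{\theta_\alpha}\leqslant C|(x,s)|.
\end{equation}
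By maximality each $\theta\in S_t$ has $|\theta-\theta_\alpha|_{\theta_\alpha}<\rho/2$ for some $\alpha$, proving (a). If $U_\alpha(4)$ meets $U_\beta(4)$, then the norms at $\theta_\alpha$ and $\theta_\beta$ agree within a factor of $4$, and $|\theta_\alpha-\theta_\beta|_{\theta_\alpha}\leqslant25\rho$. A volume count and~\eqref{frame} prove (b).

For $\theta=T_\alpha(x,1)$ with $|x|\leqslant4$, the quantity $\langle\theta,\nabla F(\theta)-\nabla F(\theta_\alpha)\rangle$ is bounded, by Cauchy--Schwarz along the segment from $\theta_\alpha$ to $\theta$. So~\eqref{logconcave} shows that $h_K^\alpha$ is within $C$ of an affine function there. Hence $h^\alpha(x)+h^\alpha(-x)-2h^\alpha(0)$ is bounded for $h=h_K$, and by convexity for each summand $h=h_j$. Taking $\ell_{j\alpha}$ to support $h_j$ at $\theta_\alpha$ proves (c).

Finally let $H_0$ be the $1$-homogeneous function equal to $F+C_1t$ on $S_t$. There $|F|\leqslant Ct$ and $|\nabla F|\leqslant C$. So for a large fixed $C_1$, and for $\theta\in S_t$ and $v\perp\theta$,
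\[
\nabla^2H_0(\theta)(v,v)=|v|_\theta^2+\bigl(H_0(\theta)-\langle\theta,\nabla F(\theta)\rangle\bigr)\frac{|v|^2}{t^2}\geqslant|v|_\theta^2.
\]
As $\nabla^2H_0(\theta)$ annihilates $\theta$, we get $\nabla^2H_0(\theta)(v,v)\geqslant\min_s|v-s\theta|_\theta^2$ for all $v$. Thus $H_0$ is the support function of a body in $C\bbB$. Applying the inequality at the radial projection of $T_\alpha(x,1)$ and using~\eqref{frame}, we obtain
\[
\nabla^2H_0^\alpha(x)(y,y)\geqslant c\min_s|(y-sx,-s)|^2\geqslant c'|y|^2
\qquad(|x|\leqslant4).
\]
Take $H=H_0/c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{injective}]
Let $\sum_j\eps_j\Phi_i(K_j)$ lie in the kernel, where $\eps_j=\pm1$, and put $h_j=h_{K_j}$. By Lemma~\ref{real-valuations} and the Hahn--Banach theorem,
\begin{equation}\label{start}
\sum_j\eps_jP(h_j,\ldots,h_j)\in\cN.
\end{equation}
Take the charts of Lemma~\ref{atlas}. Everything below depends on $t$, and \emph{bounded} means bounded independently of $t$ and $\alpha$. By (b), changes of chart and the associated homogeneity factors have bounded derivatives of each order on the overlaps of the $U_\alpha(4)$. Normalising copies of a fixed bump function gives a $0$-homogeneous partition of unity $\chi_\alpha$, subordinate to the $U_\alpha(2)$, with bounded derivatives of each order in these charts. We also note a consequence of (a) and (d):

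\smallskip
\noindent$(*)$ \emph{If the $v^\alpha$ are bounded on $\{|x|<1\}$, then $v=O(1/t)$ on the unit sphere. If $v$ is $C^2$ and the $\nabla^2v^\alpha$ are bounded on $\{|x|<1\}$, then $v+CH$ is convex for a bounded $C$.}
\smallskip

\emph{Step 1: smoothing the bodies.}
Put $u_j=\sum_\alpha\chi_\alpha\ell_{j\alpha}$. If $U_\beta(2)$ meets $U_\alpha(3)$, then by (b) and (c) the affine function $(\ell_{j\beta}-\ell_{j\alpha})^\alpha$ is bounded on a ball of radius $1/C$, and so has bounded coefficients. It follows that on $\{|x|<3\}$ the function $(u_j-\ell_{j\alpha})^\alpha$ has bounded derivatives of each order, and $(h_j-u_j)^\alpha$ is bounded. By $(*)$, $u_j\to h_j$ boundedly as $t\to\infty$. Writing $P_t=\sum_j\eps_jP(u_j,\ldots,u_j)$, we conclude that
\begin{equation}\label{limit}
\cL(P_t)\longrightarrow\sum_j\eps_j\Phi_i(K_j).
\end{equation}

\emph{Step 2: smoothing the error.}
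Define Sobolev norms on potentials by $\|Z\|_s=\max_\alpha\|(\chi_\alpha Z)^\alpha\|_{W^{s,2}}$. We claim that for each integer $s\geqslant-m$ there is a potential $Z$ such that
\begin{equation}\label{claim}
P_t+Z\in\cN\quad\text{and}\quad\|Z\|_s\text{ is bounded.}
\end{equation}
For $s=-m$ take
\[
Z=\sum_j\eps_j(h_j-u_j)\sum_{k=0}^{i-1}(\nabla^2h_j)^k(\nabla^2u_j)^{i-1-k}.
\]
Then $P_t+Z\in\cN$ by~\eqref{start}, Lemma~\ref{null}(2) and telescoping. By (c) and Step~1 the measures $(\chi_\alpha Z)^\alpha$ have bounded mass, so they are bounded in $W^{-m,2}$.

Now suppose~\eqref{claim} holds for $s$. Cut off the fundamental solution of the Laplacian to obtain $\kappa$, supported in $\{|x|\leqslant\frac12\}$, with $\Delta\kappa=\delta_0-\varrho$ and $\varrho$ smooth. Convolution with $\kappa$ gains two Sobolev derivatives. In the chart $\alpha$ put
\[
W_\alpha=(\chi_\alpha Z)^\alpha,\qquad W_\alpha'=\varrho*W_\alpha+\kappa*\Gamma DW_\alpha,
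\]
and let $Z'$ be the sum of the potentials $W'_\alpha$. By Lemma~\ref{null}(3),
\[
W_\alpha-W_\alpha'=(\Delta-\Gamma D)(\kappa*W_\alpha)\in\cN,
\]
and so $P_t+Z'\in\cN$. By Lemma~\ref{null}(1), $DZ^\alpha=-\sum_j\eps_j(\nabla^2u_j^\alpha)^i$, which has bounded derivatives of each order on $\{|x|<3\}$. The commutator $[D,\chi_\alpha]$ has order one, so $DW_\alpha=\chi_\alpha DZ^\alpha+[D,\chi_\alpha]Z^\alpha$ is bounded in $W^{s-1,2}$. Hence $W_\alpha'$ is bounded in $W^{s+1,2}$. It is supported in $\{|x|\leqslant\frac52\}$, so (b) shows that $\|Z'\|_{s+1}$ is bounded. This proves the claim.

\emph{Step 3: gathering terms.}
Take $Z$ as in~\eqref{claim} with $s>m/2+2$, so that the $(\chi_\alpha Z)^\alpha$ are bounded in $C^2$. Fix quadratic forms $q_{\nu k}$ such that the products $\nabla^2q_{\nu2}\cdots\nabla^2q_{\nu i}$ form a basis of $\Sigma^{i-1}(\bbR^m)$. Fix also a smooth $\zeta$ that is supported in $\{|x|<3\}$ and equals $1$ on $\{|x|\leqslant2\}$. Expanding in this basis gives
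\[
\chi_\alpha Z=\sum_\nu P(v_{\alpha\nu1},\ldots,v_{\alpha\nu i}),
\]
where $v_{\alpha\nu1}$ is the coefficient and $v_{\alpha\nu k}=\zeta q_{\nu k}$ in the chart $\alpha$ for $k\geqslant2$. All these functions are supported in $U_\alpha(3)$ and bounded in $C^2$ in that chart.

By (b) we can colour the indices $\alpha$ with a fixed number of colours so that the $U_\alpha(4)$ of any one colour are disjoint. Let $v_{c\nu k}$ be the sum of the $v_{\alpha\nu k}$ of colour $c$. Disjointness gives $Z=\sum_{c,\nu}P(v_{c\nu1},\ldots,v_{c\nu i})$, and so by Proposition~\ref{L}
\[
\cL(P_t)=-\cL(Z)=-\sum_{c,\nu}M(v_{c\nu1},\ldots,v_{c\nu i}).
\]
The number of terms is fixed, and each $v_{c\nu k}\to0$ boundedly by $(*)$. Thus $\cL(P_t)\to0$, and comparison with~\eqref{limit} completes the proof.
\end{proof}

\section{Averages of unbounded length}\label{section-length}

In this section $G$ is the translation group and $2\leqslant i\leqslant m-1$. We will prove the following.

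\begin{theorem}\label{unbounded}
There is no $N$ for which $\iota(\conv X_1)\subseteq\iota(X_N)$.
\end{theorem}

We work with convex functions on $\bbR^m$. Put $Q=(-\frac12,\frac12)^m$, $Q'=\frac12Q$ and $q(x)=\frac12|x|^2$, and let
\[
\cS=\{g\in C_c^\infty(Q)\mid q+g\text{ is convex}\}.
\]
By convexity, the elements of $\cS$ and their gradients are uniformly bounded. Matrices now have their usual product and the Hilbert--Schmidt norm.

\subsection{A test valuation}
For $J\subseteq\{1,\ldots,m\}$ let $\Delta_J$ be the Laplacian in the variables $J$, and $\det_J$ the corresponding principal minor. Put $E=\{1,\ldots,i\}$ and $E'=\{2,\ldots,i+1\}$. For $f\in C_c^\infty(Q')$ define
\[
Y(h)=\int\Delta_{E'}f\,\det\nolimits_E\nabla^2h-\Delta_Ef\,\det\nolimits_{E'}\nabla^2h.
\]
This is continuous on convex functions, and vanishes if $\nabla^2h$ is constant. In the expansion of $Y(bq+g)$ the term linear in $g$ is a multiple of $\int\Delta_{E'}f\Delta_Eg-\Delta_Ef\Delta_{E'}g=0$. Hence
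\begin{equation}\label{expansion}
Y(bq+g)=\sum_{2\leqslant|J|\leqslant i}b^{i-|J|}\int F_J\det\nolimits_J\nabla^2g,
\end{equation}
where $F_J=1_{J\subseteq E}\Delta_{E'}f-1_{J\subseteq E'}\Delta_Ef$.

Let $\Pi=\{x_1=x_2=0\}$, and fix $\phi\in C_c^\infty(Q)$ with $\int_\Pi\Delta_{E'}\phi=1$. Given an integer $L\geqslant1$, we take
\[
f(x)=\sum_{r,z}r^2\phi\Bigl(\frac{x-z}{r}\Bigr),
\]
where $r=2^{-2},\ldots,2^{-L-1}$, and $z$ runs over the points of $\Pi\cap r\bbZ^m$ with $z+rQ\subseteq Q'$. There are at least $cr^{2-m}$ such points, so $\int_\Pi\Delta_{E'}f\geqslant cL$.

Choose $0\leqslant\chi\in C_c^\infty(Q)$ equal to $1$ near $\overline{Q'}$, and let $g_*=c_0\chi\cdot(|x_1|+|x_2|)$. For a small fixed $c_0>0$ the function $q+g_*$ is convex. Only $J=\{1,2\}$ contributes to~\eqref{expansion}, giving $Y(q+g_*)=4c_0^2\int_\Pi\Delta_{E'}f$. By mollifying we obtain, for each $L$, a function
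\begin{equation}\label{signal}
g_0\in\cS\quad\text{with}\quad Y(q+g_0)\geqslant c_1L,
\end{equation}
where $c_1>0$ is independent of $L$. In contrast, near multiples of $q$ there is a bound that does not grow with $L$. Put $\omega(s)=s^2/(1+s)$, a convex, increasing, $1$-Lipschitz function on $[0,\infty)$.

\begin{lemma}\label{quadratic}
For each $\Lambda\geqslant1$ there are $C_\Lambda$, independent of $L$, and $\eta=\eta(\Lambda,L)>0$ such that
\[
\min(|Y(h)|,\eta)\leqslant C_\Lambda\int_{Q'}\omega(|\nabla^2h-bI|)
\]
for all $b\in[0,\Lambda]$ and all smooth convex $h$ with $|\nabla h|\leqslant\Lambda$ on $Q'$.
\end{lemma}

\begin{proof}
Call the integral $e$. It suffices to prove $|Y(h)|\leqslant C_\Lambda e+o(e)$ as $e\to0$. Here $o$ and $O$ may depend on $L$ and $\Lambda$, but are uniform in $h$ and $b$. Subtract an affine function from $h-bq$ to obtain $g$ such that $g$ and $\nabla g$ have mean zero on $Q'$. Then $|\nabla g|\leqslant C\Lambda$. Write $|\nabla^2g|=G_1+G_2$, where $G_1$ is its restriction to the set on which it is at most $1$. Then $\int_{Q'}(G_1^2+G_2)\leqslant2e$.

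Let $\Omega=z+rQ$ be one of our cubes, or $Q'$ itself, and let $v_\Omega$ be the mean of $\nabla g$ on $\Omega$. The pointwise Poincar\'e inequality says that on $\Omega$
\[
|\nabla g-v_\Omega|\leqslant C\,k*(1_\Omega G_1)+C\,k*(1_\Omega G_2),
\qquad k(x)=|x|^{1-m}1_{|x|\leqslant r\sqrt m}.
\]
For $s=2m/(2m-1)$ we have $\|k\|_s=Cr^{1/2}$. We may truncate the second term at $C\Lambda$, and by Young's inequality its square then has integral $O(e^s)=o(e)$. For the first term, let $\rho$ be the distance to $\Pi$. The inequalities of Young and H\"older give
\[
\|k*(1_\Omega G_1)\|_2^2\leqslant Cr\|1_\Omega G_1\|_{2m/(m+1)}^2
\leqslant Cr\Bigl(\int_\Omega\frac r\rho\Bigr)^{1/m}\int_\Omega G_1^2\Bigl(\frac\rho r\Bigr)^{1/m}.
\]
Since $\int_\Omega r/\rho=Cr^m$, we obtain
\begin{equation}\label{cube}
r^{-2}\int_\Omega|\nabla g-v_\Omega|^2\leqslant C\int_\Omega G_1^2(\rho/r)^{1/m}+o(e).
\end{equation}

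For $J=\{a,a'\}$ we have $\det_J\nabla^2g=\partial_a\partial_{a'}(g_ag_{a'})-\frac12\partial_a^2(g_{a'}^2)-\frac12\partial_{a'}^2(g_a^2)$, and here we may replace $\nabla g$ by $\nabla g-v_\Omega$. So the contribution of $\Omega$ to the terms $|J|=2$ of~\eqref{expansion} is at most $C_\Lambda$ times~\eqref{cube}. A point lies in at most one cube of each size $r$, and only if $r\geqslant\rho$. The weights $(\rho/r)^{1/m}$ therefore have sum bounded independently of $L$, and the terms $|J|=2$ total at most $C_\Lambda e+o(e)$.

It remains to show that the terms $|J|\geqslant3$ are $o(e)$. By~\eqref{cube} for $Q'$ we have $\int_{Q'}|\nabla g|^2=O(e)$. As $g$ is uniformly Lipschitz with mean zero, $\sup_{Q'}|g|=o(1)$. Let $\sigma_n$ and $\sigma_n^+$ be the $n$th elementary symmetric functions of the eigenvalues of $\nabla^2g$ and of their absolute values. Cofactor matrices of Hessians are divergence-free, so two integrations by parts give
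\begin{equation}\label{cofactor}
\Bigl|\int F\det\nolimits_J\nabla^2g\Bigr|\leqslant C_F\sup_{Q'}|g|\int_{\supp F}\sigma^+_{|J|-1}
\qquad(F\in C_c^\infty(Q')).
\end{equation}
It is thus enough to show that $\int F\sigma_n^+=O(e)$ for each $n\geqslant2$ and each fixed $0\leqslant F\in C_c^\infty(Q')$. The eigenvalues are at least $-\Lambda$, so
\[
\sigma_n^+\leqslant\sigma_n+C\min(\Lambda,|\nabla^2g|)\,\sigma_{n-1}^+.
\]
For $n=2$ the last term is at most $C_\Lambda\omega(|\nabla^2g|)$, and $\int F\sigma_2=O(\int_{Q'}|\nabla g|^2)=O(e)$. For $n\geqslant3$ use induction and~\eqref{cofactor}, with $\sigma_n=\sum_{|J|=n}\det_J\nabla^2g$.
\end{proof}

\subsection{Packings}
We next construct ways of passing to smaller scales under which the mean Laplacian of a convex function must drop unless its mean Hessian is nearly scalar.

\begin{definition}[Cells and packings]
A \emph{cell} $\alpha$ is an invertible affine map $T_\alpha$ of $\bbR^m$ with $T_\alpha Q\subseteq Q$, together with a number $\lambda_\alpha$ such that $\|T_\alpha\|^2\leqslant\lambda_\alpha\leqslant1$. Here $\|T_\alpha\|$ is the operator norm of the linear part. In this section we write $h^\alpha=\lambda_\alpha^{-1}h\circ T_\alpha$. A \emph{packing} $\cA$ is a finite set of cells with disjoint images $T_\alpha Q$, together with weights $p_\alpha>0$ and a function $w\in\cS$ such that each $(q+w)^\alpha-q$ is affine on $Q$. It is \emph{normalised} if $\sum p_\alpha=1$.
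\end{definition}

A packing defines a map $\cT\colon\cS\to\cS$ by $\cT g=w+\sum_\alpha\lambda_\alpha g\circ T_\alpha^{-1}$, and
\begin{equation}\label{plant}
(q+\cT g)^\alpha-(q+g)\text{ is affine on }Q.
\end{equation}
The product $\cA\cB$ of two packings has cells $\alpha\beta=(T_\alpha T_\beta,\lambda_\alpha\lambda_\beta)$, weights $p_\alpha p_\beta$ and function $\cT_\cA w_\cB$. Then $h^{\alpha\beta}=(h^\alpha)^\beta$ and $\cT_{\cA\cB}=\cT_\cA\cT_\cB$. When $1/\tau$ is an integer, the subdivision of $Q$ into cubes of side $\tau$ is a normalised packing $\cG_\tau$, with $\lambda_\alpha=\tau^2$, $p_\alpha=\tau^m$ and $w=0$.

For smooth convex $h$ on $\bbR^m$ put
\[
B(h)=\int_Q\nabla^2h,\qquad a(h)=\tr B(h).
\]
Write $B^\circ$ for the traceless part of $B$. For a unit vector $\xi$, let $\pi_\xi$ be the orthogonal projection of symmetric matrices onto those that are block diagonal for $\bbR\xi\oplus\xi^\perp$.

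\begin{lemma}\label{laminate}
For each $\xi$ and $0<\eps<\frac12$ there is a packing, of total weight in $[1-2\eps,1]$, with the following property. For smooth convex $h$, put $\bar B=\sum p_\alpha B(h^\alpha)$ and $\ell=(1+m\eps)a(h)-\tr\bar B$. Then
\[
\ell\geqslant0\qquad\text{and}\qquad|B(h)-\pi_\xi\bar B|^2\leqslant Ca(h)\ell,
\]
where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
Choose a smooth $1$-periodic $\beta$ such that $1+\beta''$ is positive and equals $1/\eps$ on an interval of length $\eps(1-\eps)$. Choose $\chi\in C_c^\infty(Q)$, with values in $[0,1]$, equal to $1$ on a cube of volume $1-\eps$. Put $w=n^{-2}\chi(x)\beta(n\langle\xi,x\rangle)$, so that $\nabla^2w=\chi\beta''\xi\otimes\xi+O(1/n)$. Let $R$ multiply $\xi$ by $\sqrt\eps$ and fix $\xi^\perp$. For large $n$ we have $w\in\cS$, and $|w_{vv}|\leqslant\eps$ for unit $v\perp\xi$, and $\nabla^2(q+w)=R^{-2}$ on an open subset of $Q$ of volume greater than $\eps(1-2\eps)$.

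For small $s$, this open set contains finitely many disjoint translates of $sRQ$ whose union $U$ has volume at least $\eps(1-2\eps)$. These are our cells, with linear part $sR$, $\lambda_\alpha=s^2$ and $p_\alpha=\vol(sRQ)/\eps$. Since $\eps^{-1}1_U\leqslant1+w_{\xi\xi}$, the total weight is at most $1$.

Write $a=a(h)$ and $B=B(h)$. We have $\bar B=\eps^{-1}R(\int_U\nabla^2h)R$. Hence $(B-\bar B)(\xi,\xi)=\int_{Q\setminus U}h_{\xi\xi}$, while for unit $v\perp\xi$,
\[
\bar B(v,v)=\frac1\eps\int_Uh_{vv}\leqslant\int_Q(1+w_{\xi\xi})h_{vv}
=B(v,v)+\int_Qw_{vv}h_{\xi\xi}\leqslant B(v,v)+\eps a.
\]
So $\pi_\xi(B-\bar B)+\eps aI$ is positive semidefinite. Its trace is $\ell$, and therefore
\[
\eps a+\int_{Q\setminus U}h_{\xi\xi}\leqslant\ell\leqslant(1+m)a,
\qquad|\pi_\xi(B-\bar B)|\leqslant C\ell\leqslant C'\sqrt{a\ell}.
\]
For the remaining entries we use $h_{\xi v}^2\leqslant h_{\xi\xi}h_{vv}$ and $\int_Uh_{vv}\leqslant2\eps a\leqslant2\ell$:
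\[
|B(\xi,v)|\leqslant\Bigl(a\int_{Q\setminus U}h_{\xi\xi}\Bigr)^{1/2}+\Bigl(a\int_Uh_{vv}\Bigr)^{1/2}\leqslant3\sqrt{a\ell}.\qedhere
\]
\end{proof}

\begin{lemma}\label{forget}
There is $c=c(m)>0$ such that, for every $\delta>0$, some normalised packing satisfies
\[
\sum p_\alpha a(h^\alpha)\leqslant(1+\delta)a(h)-c\,\frac{|B(h)^\circ|^2}{1+a(h)}
\]
for all smooth convex $h$.
\end{lemma}

\begin{proof}
There are $\xi_1,\ldots,\xi_k$ such that $\pi_{\xi_1}\cdots\pi_{\xi_k}$ annihilates all traceless matrices. Indeed, the projections for an orthonormal basis make a traceless matrix diagonal. If $\xi$ is the normalised sum of the basis vectors, $\pi_\xi$ then turns it into a traceless matrix supported on $\xi^\perp$, and we continue by induction on the dimension.

Let $\cA_j$ be the packing of Lemma~\ref{laminate} for $\xi_j$ and $\eps$, where $(1+m\eps)^k\leqslant2$. Let $B_j$ be the weighted sum of the $B(h^\alpha)$ over $\cA_1\cdots\cA_j$, with $B_0=B(h)$. Put $a_j=\tr B_j$ and $\ell_j=(1+m\eps)a_{j-1}-a_j$. That lemma and Cauchy--Schwarz give
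\[
\ell_j\geqslant0,\qquad|B_{j-1}-\pi_{\xi_j}B_j|^2\leqslant Ca_{j-1}\ell_j.
\]
Thus $a_j\leqslant2a_0$ and $\sum\ell_j\leqslant(1+m\eps)^ka_0-a_k$. The matrix $\pi_{\xi_1}\cdots\pi_{\xi_k}B_k$ is scalar, so
\[
|B_0^\circ|^2\leqslant\Bigl(\sum_j|B_{j-1}-\pi_{\xi_j}B_j|\Bigr)^2\leqslant C'a_0\bigl((1+m\eps)^ka_0-a_k\bigr).
\]
Normalising the weights of $\cA_1\cdots\cA_k$ changes $a_k$ by $O(\eps)a_0$. Now take $\eps$ small.
\end{proof}

Our energy will be $\psi(a(h))$, where $\psi(s)=s+s/(1+s)$. This function is concave on $[0,\infty)$, with $1\leqslant\psi'\leqslant2$.

\begin{proposition}\label{descent}
For each $\Lambda\geqslant1$ there are $c_\Lambda>0$, independent of $L$, and $\eta=\eta(\Lambda,L)>0$ with the following property. Given $\delta>0$, there is a normalised packing $\cB$ such that, for all sufficiently small $\tau$, the packing $\cG_\tau\cB$ satisfies
\[
\sum p_\alpha\psi(a(h^\alpha))\leqslant\psi(a(h))-c_\Lambda\min(|Y(h)|,\eta)+\delta
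\]
for all smooth convex $h$ with $a(h)\leqslant\Lambda$.
\end{proposition}

\begin{proof}
Let $\cB$ come from Lemma~\ref{forget} with parameter $\delta'$. Let $B_\tau(x)$ be the mean of $\nabla^2h$ over the grid cube containing $x$. Put $a=a(h)$, $s=\tr B_\tau$ and $b=a/m$, so that $\int_Qs=a$. By concavity, the left hand side is at most
\[
\int_Q\Bigl(\psi(s)-c\,\frac{|B_\tau^\circ|^2}{1+s}\Bigr)+2\delta'\Lambda.
\]
Now
\[
\psi(s)=\psi(a)+\psi'(a)(s-a)-\frac{(s-a)^2}{(1+a)^2(1+s)}.
\]
Also $|B_\tau-bI|^2=|B_\tau^\circ|^2+(s-a)^2/m$ and $1+s\leqslant1+\Lambda+\sqrt m\,|B_\tau-bI|$. Therefore
\begin{equation}\label{gain}
\sum p_\alpha\psi(a(h^\alpha))\leqslant\psi(a)-c'_\Lambda\int_Q\omega(|B_\tau-bI|)+2\delta'\Lambda.
\end{equation}

As $\int_Q|\nabla^2h|\leqslant\Lambda$, the Poincar\'e inequality and convexity let us subtract an affine function and assume $|h|,|\nabla h|\leqslant C\Lambda$ on $\frac34Q$. Convex functions with these bounds on $Q'$ form a compact set, on which $Y$ is uniformly continuous. So we can fix a mollifier $\vartheta$ of small support such that $|Y(h)-Y(\vartheta*h)|\leqslant\delta'$ for all our $h$. Since $\nabla^2h-B_\tau$ has mean zero on each grid cube, $|\vartheta*(\nabla^2h-B_\tau)|\leqslant C_\vartheta\Lambda\tau$ on $Q'$. Jensen's inequality gives
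\[
\int_{Q'}\omega(|\nabla^2(\vartheta*h)-bI|)\leqslant\int_Q\omega(|B_\tau-bI|)+C_\vartheta\Lambda\tau.
\]
Apply Lemma~\ref{quadratic} to $\vartheta*h$, with $C\Lambda$ in place of $\Lambda$, and substitute in~\eqref{gain}. The result follows by choosing first $\delta'$ and then $\tau$ small.
\end{proof}

\subsection{Descending through the scales}

\begin{proof}[Proof of Theorem~\ref{unbounded}]
For $g\in\cS$, the function $u=q+g$ agrees on $Q$ with $h_K(-,1)$, where $K$ is the convex hull of the points $(\nabla u(x),u(x)-\langle x,\nabla u(x)\rangle)$ for $x\in\overline Q$. These bodies lie in a fixed ball. For each cell $\gamma$, the map $K\mapsto Y(h_K(-,1)^\gamma)$ pairs $DP(h_K,\ldots,h_K)$ with a test function, so it lies in $\Val_i$ by Lemmas~\ref{real-valuations} and~\ref{null}(1).

Suppose the theorem is false. After rescaling, we obtain $N$ with the following property. For any $n$ and any $u_0,\ldots,u_{n-1}\in q+\cS$, there are $N$-Lipschitz convex functions $h_1,\ldots,h_N$ on $\bbR^m$, and signs, such that
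\begin{equation}\label{representation}
\frac1n\sum_{k=0}^{n-1}Y(u_k^\gamma)=\sum_{l=1}^N\pm Y(h_l^\gamma)\qquad\text{for all cells }\gamma.
\end{equation}
Put $\Lambda=4mN^2$. By~\eqref{signal} we can choose $L$ and $g_0$ so that $S=Y(q+g_0)$ satisfies $c_\Lambda(S-3)>\Lambda$. This fixes $\eta$. Choose $n>S/\eta$, and let $\cA=\cG_\tau\cB$ be as in Proposition~\ref{descent} with $\delta=c_\Lambda/(nN)$. We take
\[
u_k=q+\cT_\cA^kg_0\qquad(0\leqslant k<n).
\]

Let $\gamma$ be a cell of $\cA^j$, where $0\leqslant j<n$ and $\cA^0$ consists of the identity cell. We evaluate $Y(u_k^\gamma)$ using~\eqref{plant}.
\begin{itemize}
\item If $k=j$, it equals $S$.
\item If $k>j$, it equals $Y(q+\cT_\cA^{k-j}g_0)$. Every function in the image of $\cT_\cA=\cT_{\cG_\tau}\cT_\cB$ is bounded by $C\tau^2$, so this tends to $Y(q)=0$ as $\tau\to0$.
\item If $k<j$, it equals $Y((q+g_0)^\beta)$ for a cell $\beta$ with $\|T_\beta\|^2\leqslant\lambda_\beta\leqslant\tau^2$. The Hessian of $(q+g_0)^\beta$ is bounded, with oscillation $O(\tau)$ on $Q$, the constants depending only on $g_0$. So this value is $O(\tau)$, uniformly in $\beta$.
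\end{itemize}
Fix $\tau$ so small that $|Y(u_k^\gamma)|\leqslant1/n$ whenever $k\neq j$. Then the left side of~\eqref{representation} is at least $(S-1)/n$. Only finitely many cells are now involved, so after mollifying we may assume that the $h_l$ are smooth and that $\sum_l|Y(h_l^\gamma)|\geqslant(S-2)/n$ for all of them. Since $\eta>S/n$, also
\[
\sum_l\min(|Y(h_l^\gamma)|,\eta)\geqslant\frac{S-2}{n}.
\]

Put $\Psi(\gamma)=\sum_l\psi(a(h_l^\gamma))\geqslant0$. At the identity cell $\Psi\leqslant\Lambda$, because $a(h_l)\leqslant2mN$. If $\gamma\in\cA^j$ with $j<n$ and $\Psi(\gamma)\leqslant\Lambda$, then Proposition~\ref{descent} applies to every $h_l^\gamma$. Summing over $l$, we find $\alpha\in\cA$ with
\[
\Psi(\gamma\alpha)\leqslant\Psi(\gamma)-c_\Lambda\frac{S-3}{n}.
\]
After $n$ steps we reach a cell where $\Psi\leqslant\Lambda-c_\Lambda(S-3)<0$, a contradiction.
\end{proof}

\section{Duality for the convex body groups}\label{section-structure}

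We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem~B]
Part (1) is Theorem~\ref{injective}.

For (2), we first show that $\conv X_1\subseteq X_N$ in $\CB_i$ for some $N$. It is enough to treat $x=\sum t_j\Phi_i(K_j)$ with $K_j\subseteq\bbB$, $t_j\geqslant0$ and $\sum t_j\leqslant1$. If $i=1$, then $x=\Phi_1(\sum t_jK_j)$. If $i=d$, then $\Val_d$ is spanned by volume~\cite{Hadwiger}, so (1) gives $x=\Phi_d(s\bbB)$ for some $s\leqslant1$. If $i=d-1$, every element of $\Val_i$ is an integral against the surface area measure $S(K)$~\cite{McMullen}. Minkowski's existence theorem~\cite[Section~8.2]{Schneider} provides a body $K\ni0$ with $S(K)=S(\bbB)+\sum t_jS(K_j)$, and (1) gives $x=\Phi_i(K)-\Phi_i(\bbB)$. The volume of $K$ is bounded by the isoperimetric inequality, and
\[
d\vol(K)=\int h_K\,dS(K)\geqslant\int h_K\,dS(\bbB).
\]
So the mean width, and hence the diameter, of $K$ is bounded, as required.

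Applying $\pr$, we get $\conv X_1\subseteq X_N$ for every $G$. By the bipolar theorem, the unit ball of $(\Val_i^G)^*$ is the weak$^*$ closed convex hull of $\iota(X_1)$. It therefore lies in the weak$^*$ compact set $\iota(X_N)$. Thus $\iota$ is onto, and the sets $\iota(X_n)$ are cofinal among bounded sets. By the Banach--Dieudonn\'e theorem, our topology on the dual is the finest that agrees with the weak$^*$ topology on bounded sets. So by Lemma~\ref{topology}, $\iota$ is a homeomorphism as soon as it is injective.

This settles the translation group, and shows that $\CB_i$ is locally convex. For general $G$, suppose $\pr(x)\neq0$. By Hahn--Banach some continuous functional on $\CB_i$ annihilates $\ker\pr$ but not $x$. Since $\ker\pr$ contains all $\Phi_i(gK)-\Phi_i(K)$ with $g\in G$, this functional is an element of $\Val_i^G$. Hence $\iota(\pr(x))\neq0$.

For (3), suppose that $\iota$ is onto. The sets $\iota(X_N)$ are norm closed and cover $\Val_i^*$, so by Baire's theorem one has interior. Taking differences and sums, we find that another contains the unit ball, contrary to Theorem~\ref{unbounded}. The same theorem provides $x_n\in\conv X_1\setminus X_{n^2}$. If $\CB_i$ were locally convex, then $\conv X_1$ would be bounded, and so $x_n/n\to0$. By Lemma~\ref{topology} all the $x_n/n$ would lie in one $X_N$. Then $x_n\in X_{nN}$, which is false for $n\geqslant N$.
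\end{proof}

\begin{proof}[Proof of the Corollary]
If $d\leqslant3$, then $\bigoplus_{i\geqslant1}\CB_i$ is locally convex, and the universal property gives the factorisation. Let $d\geqslant4$, and suppose that $\Phi_2$, which vanishes on points, factors in this way through a locally convex space $\mathcal V$. The universal property gives a continuous linear map $\CB_2\to\mathcal V$ with a continuous left inverse. Then $\CB_2$ is locally convex, contrary to Theorem~B.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $G_0\subseteq O(d)$ be the given subgroup. The kernel of $\pr\circ\cL$ is a closed subspace of the Banach space of $C^2$ potentials, and contains $Z-gZ$ for all $g\in G_0$. So it contains the difference between $Z$ and its $G_0$-average. An invariant potential is determined by its value at one point of the sphere. The image of $\pr\circ\cL$ is therefore finite-dimensional, and hence closed. It contains $\Phi_i(K)$ whenever $h_K$ is smooth, and such bodies are dense, so it is all of $\CB_i(V,G)$. Finally, $\iota$ is the canonical map from this finite-dimensional Hausdorff space to its double dual.
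\end{proof}

\begin{proof}[Proof of Theorem~A]
By Alesker's density theorem~\cite{AleskerIrr}, $\sum n_j\varphi(K_j)=0$ for all $\varphi\in\Val$. The constant valuation gives $\sum n_j=0$, and Theorem~B(1) gives $\sum n_j\Phi_i(K_j)=0$ for $i\geqslant1$. Thus the relation holds for $\Phi$, and by universality for every valuation in the statement.
\end{proof}

\end{document}
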